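\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tO}{\widetilde O}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1 }}
\newcommand{\stat}[1]{\medskip\noindent{\bf #1 }}
\newcommand{\pf}{\smallskip\noindent{\it Proof. }}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Local combinatorial curvature of a random Voronoi complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The expected number of edges of a Poisson--Voronoi cell determines the curvature of a surface. We ask whether the curvature can be read from a single sample, by a rule that sees only the incidences near each cell. Counting edges fails: the limit is the Gaussian curvature plus a non-zero multiple of the Laplacian of a Gaussian free field. All other rules of bounded radius and polynomial growth fail as well.

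We then construct a purely combinatorial rule that satisfies the Gauss--Bonnet theorem exactly. On every closed surface it converges to the Gaussian curvature in mean square, against smooth test functions, even when its radius tends to infinity arbitrarily slowly.
\end{abstract}

\head{1. Introduction.}
If space is a cell complex, its curvature has to be a function of the incidences between cells. For the Voronoi complex of random points of density $\rho$ on a surface, Bombelli and Lorente [1], following [2], relate the mean Gaussian curvature (half the scalar curvature) to the mean number of edges of a cell:
\begin{equation}\label{BL}
K=2\pi\rho\,\bigl(1-\bar N_1/6\bigr).
\end{equation}
This is an average over the whole surface. Calka, Chapron and Enriquez [3] proved a local version in expectation: a cell with nucleus at $x$ has on average $6-3K(x)/(\pi\rho)+o(1/\rho)$ edges. They also treat higher dimensions and announce limit theorems for an associated estimator (see also the thesis [4], which we have not consulted).

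A discrete space, however, is one complex and not an ensemble. We therefore look for numbers $\xi(v)$, computed from the incidences within $R$ steps of each cell $v$, such that for a single sample
\begin{equation}\label{goal}
\sum_v f(v)\,\xi(v)\longrightarrow\int_M fK\,dA\qquad(\rho\to\infty)
\end{equation}
in mean square, for all smooth $f$. For the rule behind (\ref{BL}) we find the limit law of the left side, which remains random (Theorems 1 and 2). No rule of polynomial growth achieves (\ref{goal}) with $R$ bounded (Theorem 2). An explicit rule achieves it with $R\to\infty$ as slowly as we please (Theorem 3). The threshold for the radius is thus exact.

Convergence of discrete curvature is known when lengths are supplied, as for Regge's angle defects [5][6] and the estimator of [7]. It is also known for the Ollivier curvature of random geometric graphs whose neighbourhoods contain a power of the total number of points [8]. Our rule uses no lengths, does not know $\rho$, and needs no minimal growth of the neighbourhoods. It combines Regge's defects with coarse-graining, which was proposed for cell complexes in [2]. Contreras Hip and Gwynne [9] conjecture a limit given by the Laplacian of the free field for the degree defect of random planar maps, and prove estimates of its order for mated-CRT maps. Theorem 1 establishes a limit of this form in the different, Poissonian setting. The link between local transport and small fluctuations is familiar from the theory of hyperuniformity [10].

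\head{2. Cell complexes and local rules.}
A \emph{complex} is a locally finite decomposition of a surface into closed discs, the cells, glued along piecewise smooth edges, with exactly three distinct cells at each vertex. If the cell $v$ has $N_1(v)$ edges, its \emph{charge} is
$$q(v)=2\pi-\frac\pi3\,N_1(v).$$
On a closed surface Euler's relation gives $\sum_v q(v)=2\pi\chi$, and (\ref{BL}) reads $K=\rho\,\bar q$.

Let $D(v,w)$ be the least number of steps between adjacent cells that lead from $v$ to $w$. For an integer $R\ge1$, the \emph{$R$-neighbourhood} of $v$ is the subcomplex of cells $w$ with $D(v,w)\le R$, rooted at $v$. We write $\tau$ for its isomorphism type and $|\tau|$ for its number of cells and vertices. A \emph{rule of radius $R$} is a real function $\xi(v)=\xi(\tau)$ of this type. It is \emph{$b$-tame} if $|\xi(\tau)|\le b|\tau|^b$.

A \emph{Gauss--Bonnet rule} redistributes the charge:
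$$\xi(v)=q(v)+\sum_wJ(v,w),\qquad J(v,w)=-J(w,v).$$
Here $J(v,w)$ vanishes for $D(v,w)>R$, is a function of the $R$-neighbourhood of $v$ with $w$ marked, and satisfies $\sum_w|J(v,w)|\le b|\tau|^b$ for a constant $b$. Such a rule is tame, and its sum over any closed complex is exactly $2\pi\chi$. The charge itself is the case $J=0$.

A \emph{region} is a finite connected union of cells. Since vertices are trivalent, a region is a surface with boundary and its interior is connected. If $j$ non-overlapping regions lie in the plane, then
\begin{equation}\label{euler}
\text{at most $2j$ vertices belong to three of the regions.}
\end{equation}
Indeed, with $i$ such vertices the incidence graph is simple, planar and bipartite, so $3i\le2(i+j)$.

Now let $M$ be a smooth closed connected Riemannian surface with distance $d$. Let $X$ be a Poisson process of density $\rho$ on $M$, and put $h=\rho^{-1/2}$. We identify each Voronoi cell $C_v$ with its nucleus $v\in X$. Let $\mathcal G$ be the event that every point of $M$ is within $h\log\rho$ of $X$. On $\mathcal G$, for large $\rho$, the cells almost surely form a complex (Section 4). We define
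$$F(f)=\sum_{v\in X}f(v)\,\xi(v)\quad\text{on }\mathcal G,\qquad F(f)=0\quad\text{otherwise}.$$
A quantity is \emph{negligible} in a large parameter if it decays faster than every power of that parameter. The probability that $\mathcal G$ fails is negligible in $\rho$.

Rules are also local in the metric sense. Measure lengths in units of $h$. For $t\ge1$, let $\mathcal E(x,t)$ be the event that every point of $B(x,20Rt)$ is within $t$ of $X$, and that $B(x,30Rt)$ contains at most $(30Rt)^3$ nuclei. In the plane, and on $M$ as long as $Rth$ is small, a covering argument and the Poisson tail bound give
\begin{equation}\label{loc}
\mathbb P\bigl(\mathcal E(x,t)\text{ fails}\bigr)\le CR^2e^{-ct^2}.
\end{equation}
On $\mathcal E(x,t)$ the cells with nuclei in $B(x,10Rt)$ have radius at most $t$. So the $R$-neighbourhoods of the nuclei in $B(x,Rt)$ lie in $B(x,4Rt)$ and are determined by $X\cap B(x,30Rt)$. By (\ref{euler}) they have size $O((Rt)^3)$.

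In the plane, the local sums formed below from tame rules therefore have all moments bounded by powers of $R$. Two such sums at distance $|y|\ge61R$ have covariance at most
\begin{equation}\label{cov}
CR^{A}e^{-c|y|^2/R^2},
\end{equation}
as one sees by restricting each to its event $\mathcal E$ with $t=|y|/(61R)$. All exceptional events of negligible probability can be ignored in moments, by the Cauchy--Schwarz inequality.

We put $\Lambda=30R\log\rho$ and assume $R\le\rho^{\varepsilon}$, with $\varepsilon=\varepsilon(b)>0$ small. The symbol $\tO(a)$ denotes a quantity bounded by $C\Lambda^Aa$. Here $A$ depends only on $b$, and $C$ only on $M$, $b$ and a bound for $\|f\|_{C^3}$.

\head{3. Stability of planar tessellations.}
We shall twice need to know that an approximate Voronoi tessellation has the incidences of the true one. The genericity condition below is in the spirit of the protection condition of [11].

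Let $L\ge1$, $0<\delta\le1$ and $\eta=16L^2\delta$. For a triangle, let $\omega$ be the product of its two shorter sides. A locally finite set $S\subset\mathbb R^2$ is \emph{$\delta$-generic} if its points in $B(0,10L)$ satisfy:
\begin{itemize}
\item[(a)] any two are at distance greater than $\sqrt\eta$;
\item[(b)] no three are collinear, and no fourth lies within $\eta/\omega$ of the circle through three of them.
\end{itemize}
For a Poisson process of unit density,
\begin{equation}\label{gen}
\mathbb P(S\text{ is not $\delta$-generic})\le CL^7\delta .
\end{equation}
This follows from the Mecke formula [12]. The expected number of pairs violating (a) is $O(L^2\eta)$. Given a triple, the forbidden set in (b) has area $O(L\eta/\omega)$, and the integral of $1/\omega$ over triples in $B(0,10L)$ is $O(L^4)$.

\stat{Lemma 1.}
{\it Let $S$ be $\delta$-generic. Suppose $B(0,5L)$ is covered by non-overlapping regions $U_s$, indexed by points $s\in S$, such that $s$ is interior to $U_s$, $U_s\subset B(s,L)$, and
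$$|x-s|\le|x-s'|+\delta\qquad(x\in U_s,\ s'\in S).$$
Then for $s\in B(0,L)$ the region $U_s$ is a disc. The vertices at which it meets two other regions correspond bijectively, in cyclic order, to the Delaunay triangles of $S$ at $s$.}

\pf
Let $z$ belong to the regions of $s_1=s$, $s_2$ and $s_3$. Let $z_*$ and $a_*$ be the circumcentre and circumradius of these three points, and put $e=|z-z_*|$. Then
$$2\,|(z-z_*)\cdot(s_j-s_i)|=\bigl||z-s_i|^2-|z-s_j|^2\bigr|\le2L\delta .$$
The least width of the triangle is $\omega/(2a_*)$, and $a_*\le L+e$. Hence $e\le2L\delta(L+e)/\omega$. Since $\omega>\eta$, it follows that $e\le4L^2\delta/\omega<1/4$. Using $\omega\le4L^2$, we find that every $s'\in S$ satisfies
$$|z_*-s'|\ge a_*-\delta-2e\ge a_*-12L^2\delta/\omega .$$
By (b) the open circumdisc is empty. So $s_1s_2s_3$ is a Delaunay triangle.

Next, $U_s$ lies in the half-plane $\{x:|x-s|^2-|x-s'|^2\le2L\delta\}$, which by (a) does not contain $s'$. A point outside two closed half-planes is the origin of a ray that avoids both. Thus, among the regions under consideration, none is enclosed by the union of one or two others. In particular $U_s$ has no holes, and it has more than one neighbour.

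Suppose two vertices belonged to the same three regions. Join them by three arcs, one through the interior of each region. One arc lies inside the Jordan curve formed by the other two, so its region is enclosed, which is impossible.

The neighbours of $U_s$, read along its boundary, therefore form a closed walk of positive length without repeated edges in the link of $s$ in the Delaunay triangulation. That link is a cycle, so the walk goes round it exactly once.\done

\head{4. The Gauss--Bonnet theorem for Voronoi cells.}
Assume $\mathcal G$, with $\rho$ so large that cells are much smaller than the injectivity radius. Write $d_v=d(\cdot,v)$, and $\log_v$ for the inverse of the exponential map at $v$.

A cell is star-shaped about its nucleus. At a point of the bisector of $v$ and $w$ the unit vectors $\nabla d_v$ and $\nabla d_w$ differ. So the bisector is smooth and transversal to the geodesics from $v$, and $C_v$ is a disc whose boundary is a graph in polar coordinates. Three distinct unit vectors are never collinear, so the bisectors of three nuclei cross transversally at isolated points. Almost surely no fourth nucleus is at the same distance from such a point. The cells thus form a complex.

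At a vertex $z$ of the cells $u,v,w$, linearize the three distance functions. The exterior angle $\beta_{z,v}$ of $C_v$ is then seen to be the angle at $\log_zv$ of the triangle $\log_zu,\log_zv,\log_zw$. In particular $\beta_{z,u}+\beta_{z,v}+\beta_{z,w}=\pi$.

The edges are almost geodesic. Let $2\psi$ be the angle between $\nabla d_v$ and $\nabla d_w$ at a point of an edge with unit tangent $T$. Then
$$\operatorname{Hess}d_v(T,T)=\bigl(d_v^{-1}+O(d_v)\bigr)\sin^2\psi,\qquad|\nabla d_v-\nabla d_w|=2\sin\psi,$$
and the first formula also holds for $w$. Since $d_v=d_w$, the singular terms cancel in the Hessian of $d_v-d_w$. The geodesic curvature therefore satisfies $|k_g|\le Cd_v\sin\psi$. In polar coordinates about $v$ we have $\sin\psi\,ds\le Cd_v\,d\theta$, whence
\begin{equation}\label{kg}
\int_{\partial C_v}|k_g|\,ds=\tO(h^2).
\end{equation}

Let $\kappa(v,w)$ be the integral of $k_g$ over the part of $\partial C_v$ shared with $C_w$. For $w\ne v$ put
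$$G(v,w)=\frac13\sum_{z\in C_v\cap C_w}(\beta_{z,v}-\beta_{z,w}),$$
the sum being over vertices. Both $\kappa$ and $G$ are antisymmetric, and $\sum_wG(v,w)=\sum_z(\beta_{z,v}-\pi/3)$. The Gauss--Bonnet theorem for $C_v$ becomes
\begin{equation}\label{GB}
q(v)=\int_{C_v}K\,dA+\sum_w\kappa(v,w)+\sum_wG(v,w).
\end{equation}

Now take a Gauss--Bonnet rule, multiply by $f(v)$ and sum. Outside a negligible event, all the events $\mathcal E(x,\log\rho)$ hold and $X$ has $O(h^{-2})$ points. The first term of (\ref{GB}) then contributes $\int fK\,dA+\tO(h)$. The second contributes $\frac12\sum_{v,w}(f(v)-f(w))\kappa(v,w)$, which is $\tO(h)$ by (\ref{kg}). For the antisymmetric remainder $G+J$ we use the trapezoid rule
$$f(w)-f(v)=\tfrac12\langle\nabla f(v),\log_vw\rangle-\tfrac12\langle\nabla f(w),\log_wv\rangle+O(d(v,w)^3).$$
Define the \emph{dipole} of a cell by
$$p(v)=-\frac12\sum_w\bigl(G(v,w)+J(v,w)\bigr)\log_vw .$$
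We have shown that, outside a negligible event,
\begin{equation}\label{dipole}
F(f)=\int_MfK\,dA+\sum_{v\in X}\langle\nabla f(v),p(v)\rangle+\tO(h).
\end{equation}

\head{5. Statistical fluctuations of the curvature.}
The sum in (\ref{dipole}) has about $h^{-2}$ terms of size about $h$, so we expect it to survive in the limit. Let $p_0$ be the dipole for a planar Poisson process of unit density. Let $\varphi(t)=\frac3\pi(1-t)_+$, so that $\int_{\mathbb R^2}\varphi(|y|)\,dy=1$, and put
$$P(y)=\sum_v\varphi(|v-y|)\,p_0(v).$$
By rotation invariance, the dipole of a nucleus added at a fixed point has mean zero. The integral of $\E[P(0)\otimes P(y)]$ over $y$ converges by (\ref{cov}). Being invariant under all orthogonal maps, it is a multiple of the identity:
$$\int_{\mathbb R^2}\E[P(0)\otimes P(y)]\,dy=\sigma(\xi)^2I .$$
The constant $\sigma(\xi)$ does not depend on $M$.

\stat{Theorem 1.}
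{\it For every Gauss--Bonnet rule and every smooth $f$,
$$\E F(f)=\int_MfK\,dA+\tO(h),\qquad\Var F(f)=\sigma(\xi)^2\int_M|\nabla f|^2dA+\tO(h).$$
For a fixed rule, $F(f)$ converges in law as $\rho\to\infty$ to the normal distribution with these limiting mean and variance.}

\pf
Let $\varphi_h(x,v)$ be $\varphi(d(x,v)/h)$ divided by its integral over $x\in M$, which is $h^2(1+O(h^2))$. Put
$$Y(x)=\mathbf 1_{\mathcal E(x,\log\rho)}\sum_v\varphi_h(x,v)\,\langle\nabla f(v),p(v)\rangle,\qquad Z=\int_MY\,dA .$$
Outside a negligible event, $Z$ is the sum in (\ref{dipole}). Moreover $Y(x)=\tO(h^{-1})$ always, and $Y(x)$ depends only on $X\cap B(x,\Lambda h)$.

Fix $x$ and use normal coordinates at $x$, magnified by $1/h$, on the disc of radius $100\Lambda$. There the area density is $1+\tO(h^2)$, and distances differ from Euclidean ones by $\tO(h^2)$. We can thus couple $X$ with a planar process of unit density so that the two coincide on the disc with probability $1-\tO(h^2)$. Apply (\ref{gen}) and Lemma 1 with $L=4\Lambda$ and $\delta=\tO(h^2)$, the regions being the Voronoi cells of $M$. With probability $1-\tO(h^2)$, the two complexes agree on the nuclei in $B(0,4\Lambda)$. The relevant values of $J$ then agree exactly.

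In these coordinates the map $y\mapsto h^{-1}\log_zy$ vanishes at $z$ and has derivative $I+\tO(h^2)$. Hence each $\beta_{z,v}$ is within $\tO(h^2)$ of the angle of the corresponding Euclidean triangle, and $p(v)/h=p_0(v)+\tO(h^2)$. Let $g(v)$ be the deterministic vector of components of $\nabla f(v)$ in the unmagnified coordinates. For $|y|\le2\Lambda$ we obtain, with probability $1-\tO(h^2)$,
\begin{equation}\label{couple}
hY(y)=\sum_v\varphi(|v-y|)\,\langle g(v),p_0(v)\rangle+\tO(h^2).
\end{equation}
On the exceptional event both sides are $\tO(1)$, apart from a further negligible event.

The sum in (\ref{couple}) has mean zero by the Mecke formula. So $\E Y(x)=\tO(h)$ and $\E Z=\tO(h)$. Since $g(v)=g(0)+\tO(h)$, we also have
$$h^2\Cov(Y(x),Y(y))=\E\bigl[\langle g(0),P(0)\rangle\langle g(0),P(y)\rangle\bigr]+\tO(h)\qquad(|y|\le2\Lambda).$$
The left side vanishes for points farther from $x$. The integral of the planar covariance over $|y|>2\Lambda$ is negligible by (\ref{cov}). Integration over $y$, with $dA=h^2(1+\tO(h^2))\,dy$, gives $\sigma^2|\nabla f(x)|^2+\tO(h)$. Integration over $x$ gives the variance of $Z$, and (\ref{dipole}) gives both estimates for $F(f)$.

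For normality we use a dependency graph, as in [13][14]. Divide $M$ into the Voronoi cells of a maximal $\Lambda h$-separated set. The integrals of $Y$ over these $O(h^{-2})$ pieces are each $\tO(h)$, and they have a dependency graph of bounded degree. A joint cumulant vanishes unless its indices are connected in that graph. For a fixed rule and $j\ge3$, the $j$th cumulant of $Z$ is therefore at most $h^{j-2}$ times a power of $\log\rho$. It tends to zero, and the method of moments applies.\done

Let $\Phi$ be the Gaussian free field on $M$, with covariance $(-\Delta)^{-1}$. Since $F$ is linear in $f$, Theorem 1 says that, in the sense of finite-dimensional distributions,
$$\sum_v\xi(v)\,\delta_v\ \longrightarrow\ K+\sigma(\xi)\,\Delta\Phi .$$

\head{6. Rules of bounded radius.}
We now show that the second term cannot be removed at a fixed radius. Call a type \emph{planar} if it occurs with positive probability at a nucleus added to the planar Poisson process. The Delaunay triangles near a nucleus of a configuration in general position are decided by finitely many strict inequalities. So every type that occurs in such a configuration is planar.

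\stat{Lemma 2.}
{\it For each planar type $\tau$ of radius $R$ there is $c(\tau)>0$ such that, on the torus $\mathbb R^2/\mathbb Z^2$, every tame rule of radius $R$ satisfies
$$\Var F(f)\ge\xi(\tau)^2\Bigl(c(\tau)\int|\nabla f|^2dA-o(1)\Bigr).$$
The term $o(1)$ does not depend on the rule.}

\pf
Choose a planar configuration in general position, with a nucleus at $0$ of type $\tau$, for which $\mathcal E(0,t)$ holds for some $t$. Take a square containing $B(0,40Rt)$ with no nucleus on its boundary, and let $w_0=0,w_1,\dots,w_j$ be the nuclei in it. Call the square \emph{special} for another configuration if that configuration has exactly one point in each disc $B(w_i,a)$ and no other point in the square.

Let $a>0$ be small. If the square is special, every empty disc meeting $B(0,4Rt)$ lies inside it, and the strict inequalities that decide the Delaunay triangles there are preserved. So the central point has type $\tau$, and moving it within $B(0,a)$ does not change the complex, whatever happens outside the square.

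Pack the torus with a grid of copies of the square, scaled by $h$. Each is special with a fixed positive probability. Condition on which copies are special, and on all nuclei except their central points. The complex and all values of $\xi$ are now fixed, and for large $\rho$ so is the event $\mathcal G$. The central points are independent and uniform in discs of radius $ah$, with centres $x_i$. On $\mathcal G$ the conditional variance of $F(f)$ is
$$\xi(\tau)^2\sum_{i\ \mathrm{special}}\Bigl(\frac{a^2h^2}4|\nabla f(x_i)|^2+O(h^3)\Bigr).$$
Its expectation is a lower bound for $\Var F(f)$ and is a Riemann sum of the required form.\done

\stat{Theorem 2.}
{\it (i) Every Gauss--Bonnet rule has $\sigma(\xi)>0$. In particular this holds for the charge $q$.

(ii) Fix $R$ and $b$, and let $\xi_\rho$ be any $b$-tame rules of radius $R$, which may depend on $\rho$. Then (\ref{goal}) cannot hold in mean square for all smooth $f$ on both the flat torus $\mathbb R^2/\mathbb Z^2$ and the unit sphere.}

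\pf
Stereographic projection from the antipode of a nucleus maps small discs near that nucleus to discs, so it preserves the Delaunay triangles there. Hence on $\mathcal G$, for large $\rho$, all types on the sphere are almost surely planar. If $\sigma(\xi)=0$, then Theorem 1 and Lemma 2 show that $\xi$ vanishes on all planar types. This contradicts $\sum_v\xi(v)=4\pi$ and proves (i).

For (ii), suppose (\ref{goal}) holds on the torus. By Lemma 2, $\xi_\rho(\tau)\to0$ for every planar $\tau$. Put
$$\nu(y)=1-(1+h^2|y|^2/4)^{-2}\quad\text{for }|y|\le2\Lambda,\qquad\nu(y)=0\quad\text{otherwise}.$$
Then $0\le\nu(y)\le\frac12\min(1,h^2|y|^2)$ for large $\rho$. Let $\E_s$ refer to the planar Poisson process of density $1-s\nu$ with a nucleus added at $0$, where $\xi_\rho$ is evaluated. By the Mecke formula, localization and stereographic projection, $\E F(1)$ equals $\rho\,\E_0\xi_\rho+o(1)$ on the torus and $4\pi\rho\,\E_1\xi_\rho+o(1)$ on the sphere. In particular $\rho\,\E_0\xi_\rho\to0$.

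Let $\Delta_y\xi_\rho$ be the change caused by adding a nucleus at $y$. The perturbation formula for Poisson processes [12, Ch.~19] gives $\frac d{ds}\E_s\xi_\rho=-\int\nu(y)\,\E_s\Delta_y\xi_\rho\,dy$. Hence
$$\rho\,|\E_1\xi_\rho-\E_0\xi_\rho|\le\frac12\int_0^1\!\!\int_{\mathbb R^2}|y|^2\,\E_s|\Delta_y\xi_\rho|\,dy\,ds .$$
The bound (\ref{loc}) holds for all these densities. With tameness, it shows that $\E_s|\Delta_y\xi_\rho|$ is bounded and decays faster than any power of $|y|$, uniformly in $s$ and $\rho$. This expectation also tends to zero for each $y\neq0$. Indeed, the types involved are almost surely planar, their sizes have uniformly bounded moments, and there are finitely many types of each size. By dominated convergence $\rho\,\E_1\xi_\rho\to0$. So on the sphere $\E F(1)$ tends to $0$ instead of $4\pi$.\done

\head{7. Curvature of coarse-grained complexes.}
We finally construct Gauss--Bonnet rules with arbitrarily small $\sigma$. Fix an integer $r\ge3$ and put $m=\lceil r(\log r)^2\rceil$.

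Give the cells of a complex independent uniform labels in $[0,1]$, and call those with label at most $r^{-2}$ \emph{seeds}. The \emph{centre} $\hat v$ of a cell $v$ is its nearest seed for the distance $D$, ties being resolved by the smallest label. If no seed lies within $m$ steps, put $\hat v=v$. The \emph{district} $U_s$ is the union of the cells with centre $s$. It is a region, because all cells on a shortest path from $v$ to $\hat v$ have centre $\hat v$.

At a vertex $z$ of the cells $u,v,w$ we define three angles $\alpha_{z,u},\alpha_{z,v},\alpha_{z,w}$ with sum $\pi$:
\begin{itemize}
\item if $\hat u=\hat v=\hat w$, they are $\pi/3,\pi/3,\pi/3$;
\item if $\hat u=\hat v\ne\hat w$, they are $\pi/2,\pi/2,0$;
\item if the centres are distinct, we call $z$ a \emph{junction} and take the angles of the Euclidean triangle, possibly flat, with sides $D(\hat u,\hat v)$, $D(\hat v,\hat w)$, $D(\hat w,\hat u)$.
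\end{itemize}
The rule collects the resulting defects at the centres and averages out the labels:
\begin{equation}\label{rule}
q'(v)=2\pi-\sum_{z\in C_v}\alpha_{z,v},\qquad Q(s)=\sum_{v:\,\hat v=s}q'(v),\qquad\xi_r(s)=\E_{\rm labels}\,Q(s).
\end{equation}
Thus $\xi_r$ is a deterministic function of the incidences. It is a Gauss--Bonnet rule, with $J(v,w)$ equal to the average over labels of
$$-\frac13\sum_{z\in C_v\cap C_w}(\alpha_{z,v}-\alpha_{z,w})+\mathbf 1_{\hat w=v}\,q'(w)-\mathbf 1_{\hat v=w}\,q'(v).$$
It has radius $R=10m$, and $\sum_w|J(v,w)|\le C|\tau|$ with an absolute constant $C$.

Suppose $U_s$ has $n_0$ cells and $n_1$ interior edges, and that $t_j$ vertices lie on exactly $j$ of its cells. Then $2n_1=3t_3+t_2$ and $\chi(U_s)=n_0-n_1+t_3$. Each vertex counted by $t_2$ or $t_3$ contributes total angle $\pi$ to $U_s$. A vertex counted by $t_1$ contributes nothing unless it is a junction. Writing $\alpha_{z,s}$ for the angle of $U_s$ at a junction, we get
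\begin{equation}\label{district}
Q(s)=2\pi\chi(U_s)-\sum_{\text{junctions }z\in U_s}\alpha_{z,s}.
\end{equation}

To estimate this we need the large-scale behaviour of $D$ for the planar process of unit density. Let $T(x,y)$ be the distance $D$ between cells containing $x$ and $y$. Let $T_n=T(0,n\mathbf e)$, where $\mathbf e$ is a unit vector. We use the following results of Vahidi-Asl and Wierman and of Pimentel, in the case of unit edge weights [15, Section 1.2 and Theorem 1]. The limit $\mu=\lim\E T_n/n=\inf\E T_n/n$ exists and lies in $(0,\infty)$. For each $\gamma>1/2$, the probability that $|T_n-\E T_n|\ge n^\gamma$ is negligible in $n$.

The next lemma is essentially a corollary sketched in [15], using an argument of Howard and Newman [16]. We include a proof.

\stat{Lemma 3.}
{\it Outside an event negligible in $n$, all nuclei $v,w\in B(0,n)$ satisfy
$$\bigl|D(v,w)-\mu|v-w|\bigr|\le n^{0.6}.$$}

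\pf
Outside a negligible event, every disc of radius $3$ centred in $B(0,4n)$ meets at most $(\log n)^3$ cells. This bounds the change in $T$ when an endpoint moves by at most $3$. It also gives $T(x,y)\le(|x-y|+1)(\log n)^3$ in $B(0,3n)$.

Apply concentration with $\gamma=0.55$ and a union bound to the following pairs: $x$ is a lattice point of $B(0,4n)$, and $y$ runs over a unit net of a circle about $x$ of integer radius between $n^{0.55}/2$ and $7n$. For closer pairs use the preceding bound and $\E T_j\le j\,\E T_1$. Outside a negligible event we obtain
\begin{equation}\label{unif}
\bigl|T(x,y)-\E T_{\lfloor|x-y|\rfloor}\bigr|\le n^{0.56}\qquad(x,y\in B(0,3n)).
\end{equation}

A shortest chain of cells from $0$ to $2n\mathbf e$ contains a curve joining these points and visiting the cells in order. The curve first leaves $B(0,n)$ at a point $x$, no later than it last enters $B(2n\mathbf e,n)$ at a point $y$. So $T_{2n}\ge T(0,x)+T(y,2n\mathbf e)-2$, and (\ref{unif}) yields $\E T_{2n}\ge2\,\E T_n-4n^{0.56}$ for large $n$. Iterating along $n,2n,4n,\dots$ gives $\mu n\le\E T_n\le\mu n+Cn^{0.56}$. Together with (\ref{unif}) this proves the lemma.\done

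\stat{Lemma 4.}
{\it For the planar process of unit density and an absolute constant $A$,
$$\E\Bigl(\sum_{|v|\le r}|\xi_r(v)|\Bigr)^2\le C(\log r)^{A}\,r^{-1/6}.$$}

\pf
By Jensen's inequality it suffices to treat $W=\sum_{|v|\le r}|Q(v)|$, and we may assume $r$ large. The seeds form a Poisson process $S$ of density $r^{-2}$. Put $L=2\log r$. Outside an event negligible in $r$, the following hold:
\begin{itemize}
\item every point of $B(0,r^{1.1})$ is within $\log r$ of a nucleus and within $r\log r$ of a seed;
\item $|D(v,w)-\mu|v-w||\le r^{2/3}$ for all nuclei in that disc, by Lemma 3;
\item there are at most $L^3$ seeds in $B(0,10Lr)$.
\end{itemize}
The moments of $W$ are polynomial in $r$, so we may assume these three properties.

All cells within $10m$ steps of $B(0,10Lr)$ then lie in $B(0,r^{1.1})$. Every cell of a district meeting $B(0,5Lr)$ has a seed within $m$ steps. Every point $x$ of such a district $U_s$ satisfies $|x-s|\le\operatorname{dist}(x,S)+Cr^{2/3}$. Now divide all lengths by $r$. Then $S$ has unit density, and the districts satisfy the hypotheses on the regions in Lemma 1 with $\delta=Cr^{-1/3}$.

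Each hole of a district contains a seed, and (\ref{euler}) bounds the number of junctions. So (\ref{district}) gives $W\le CL^6$. By (\ref{gen}), the event that $S$ is not $\delta$-generic contributes at most $CL^{19}\delta$ to $\E W^2$.

If $S$ is $\delta$-generic, Lemma 1 applies to each seed $s\in B(0,1)$. It shows that $\chi(U_s)=1$ and that the junctions of $U_s$ correspond to the Delaunay triangles of $S$ at $s$. The true angles $\theta_{z,s}$ of these triangles add up to $2\pi$. Therefore
$$Q(s)=\sum_z(\theta_{z,s}-\alpha_{z,s}).$$
The true sides exceed $\sqrt\eta\ge\sqrt\delta$, and they differ by $O(\delta)$ from the sides $D/(\mu r)$ that determine the $\alpha_{z,s}$. By the law of cosines, the cosine of an angle has partial derivatives with respect to the sides bounded by $2$ divided by the shortest side. Thus $|\cos\theta_{z,s}-\cos\alpha_{z,s}|\le C\delta^{1/2}$, and so $|\theta_{z,s}-\alpha_{z,s}|\le C\delta^{1/4}$. Hence $W\le CL^3\delta^{1/4}$ on this event, which proves the lemma.\done

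\stat{Theorem 3.}
{\it The rules (\ref{rule}) have radius $10\lceil r(\log r)^2\rceil$, sum to $2\pi\chi$ on every closed complex, and satisfy $\sigma(\xi_r)^2\le Cr^{-1/7}$. There is an absolute constant $\varepsilon>0$ such that, for every closed surface $M$, every smooth $f$, all large $\rho$ and all $3\le r\le\rho^\varepsilon$,
$$\E\Bigl(F(f)-\int_MfK\,dA\Bigr)^2\le C_{M,f}\bigl(r^{-1/7}+\rho^{-1/4}\bigr).$$
In particular (\ref{goal}) holds whenever $r\to\infty$ in this range, however slowly.}

\pf
We bound $\sigma$ by a second-moment sum rule of the kind used for screened Coulomb systems. For the planar process of unit density, put
$$\Xi(x)=r^{-2}\sum_v\varphi(|v-x|/r)\,\xi_r(v),\qquad\Gamma(y)=\Cov(\Xi(0),\Xi(y)).$$
Fix $r$ and a non-zero smooth $f$ supported in a small disc. For $n\to\infty$,
$$\int f(x/n)\,\Xi(x)\,dx=\sum_vf_n(v/n)\,\xi_r(v),$$
where the mollifications $f_n$ tend to $f$ in $C^3$. Outside a negligible event, this sum is unchanged if the plane is replaced by a flat torus of side $n$. By Theorem 1 with $\rho=n^2$, its variance tends to $\sigma(\xi_r)^2\int|\nabla f|^2$. That variance also equals
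$$n^2\int f^2\int\Gamma\ -\ \frac12\iint\bigl(f(x/n)-f((x+y)/n)\bigr)^2\,\Gamma(y)\,dx\,dy .$$
The last term is at most $\frac12\int|\nabla f|^2\int|y|^2|\Gamma(y)|\,dy$ in absolute value, and this is finite by (\ref{cov}). Since the variance stays bounded, $\int\Gamma=0$. Consequently
$$\sigma(\xi_r)^2\le\frac12\int|y|^2\,|\Gamma(y)|\,dy .$$

By (\ref{cov}), the part of this integral with $|y|>100R\log r$ is negligible in $r$. On the remaining disc, of radius $O(r(\log r)^3)$, Lemma 4 gives
$$|\Gamma(y)|\le\E\,\Xi(0)^2\le Cr^{-4}(\log r)^Ar^{-1/6}.$$
Hence $\sigma(\xi_r)^2\le C(\log r)^{A+12}r^{-1/6}\le C'r^{-1/7}$.

The constant $b$ of the rules $\xi_r$ does not depend on $r$. So for $\varepsilon$ small enough and $r\le\rho^\varepsilon$, the errors $\tO(h)$ in Theorem 1 are $O(\rho^{-1/4})$. Adding the variance and the squared bias completes the proof.\done

The exponents in Theorem 3 are not claimed to be optimal. We have not evaluated $\sigma(q)$, and all our results concern dimension two.

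\bigskip
\noindent{\bf References}
{\small
\begin{enumerate}
\renewcommand{\labelenumi}{[\theenumi]}
\item L. Bombelli and M. Lorente, A combinatorial approach to discrete geometry, arXiv:gr-qc/0512142.
\item L. Bombelli, A. Corichi and O. Winkler, Semiclassical quantum gravity: statistics of combinatorial Riemannian geometries, arXiv:gr-qc/0409006.
\item P. Calka, A. Chapron and N. Enriquez, Mean asymptotics for a Poisson--Voronoi cell on a Riemannian manifold, arXiv:1807.09043.
\item A. Chapron, \emph{Mosa\"{\i}ques de Poisson--Vorono\"{\i} sur une vari\'et\'e riemannienne}, doctoral thesis (2018).
\item T. Regge, General relativity without coordinates, Nuovo Cimento 19 (1961) 558--571.
\item J. Cheeger, W. M\"uller and R. Schrader, On the curvature of piecewise flat spaces, Comm. Math. Phys. 92 (1984) 405--454.
\item A. Hickok and A. J. Blumberg, An intrinsic approach to scalar-curvature estimation for point clouds, arXiv:2308.02615.
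\item P. van der Hoorn, G. Lippner, C. Trugenberger and D. Krioukov, Ollivier curvature of random geometric graphs converges to Ricci curvature of their Riemannian manifolds, arXiv:2009.04306.
\item A. Contreras Hip and E. Gwynne, Gaussian curvature on random planar maps and Liouville quantum gravity, arXiv:2406.08674.
\item M. A. Klatt, G. Last, L. Lotz and D. Yogeshwaran, Invariant transports of stationary random measures: asymptotic variance, hyperuniformity, and examples, preprint (2025).
\item J.-D. Boissonnat, R. Dyer and A. Ghosh, The stability of Delaunay triangulations, Int. J. Comput. Geom. Appl. 23 (2013) 303--333.
\item G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press (2017).
\item S. Janson, Normal convergence by higher semiinvariants with applications to sums of dependent random variables and random graphs, Ann. Probab. 16 (1988) 305--312.
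\item F. Avram and D. Bertsimas, On central limit theorems in geometrical probability, Ann. Appl. Probab. 3 (1993) 1033--1046.
\item L. P. R. Pimentel, Asymptotics for first-passage times on Delaunay triangulations, Combin. Probab. Comput. 20 (2011) 435--453; arXiv:math/0510605.
\item C. D. Howard and C. M. Newman, Geodesics and spanning trees for Euclidean first-passage percolation, Ann. Probab. 29 (2001) 577--623.
\end{enumerate}
}

\end{document}
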